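\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nulls}{\operatorname{Nulls}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A Short Classification of the $E_\infty$ Orientations of Topological Modular Forms with Level Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
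\maketitle

\begin{abstract}
We give a short proof of Wilson's classification of the $E_\infty$ String and Spin orientations of $tmf(\Gamma)$. One argument covers both cases and every level. It uses no Atkin operator, no Adams conjecture, no Eisenstein measure, and no separate analysis in weight 2. At general level the Hecke condition in the original statement needs a diamond operator, as we show by an example.
\end{abstract}

\tableofcontents

\section*{Introduction}

A genus with values in a $\Q$-algebra is recorded by its characteristic series, which we write as $\exp(2\sum g_ku^k/k!)$. For even $k\ge2$ put
\[
\beta_k=-\frac{B_k}{2k},\qquad
G_k=\beta_k+\sum_{n\ge1}q^n\sum_{d\mid n}d^{k-1},\qquad
\widetilde G_k=\beta_k+\sum_{n\ge1}q^n\sum_{d\mid n}(-1)^{n/d}d^{k-1}.
\]
These three sequences give the $\widehat A$-genus, the Witten genus and the Ochanine genus \cite{Zag}. The series $G_k$ is a modular form of level 1 when $k\ge4$, and $\widetilde G_k=2G_k(q^2)-G_k(q)$ is a modular form of level $\Gamma_0(2)$ when $k\ge2$.

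Ando, Hopkins and Rezk \cite{AHR} found which series come from $E_\infty$-ring maps $\mathrm{MString}\to tmf$. After Hill and Lawson \cite{HL} built the spectra $tmf(\Gamma)$, Wilson \cite{Wil} extended the classification to higher level and to Spin manifolds. Our aim is a simpler proof of his theorem. Below, $MF_k(\Gamma)$ denotes modular forms over $\Z[1/N]$. For rational forms, $g\equiv h$ means that $g-h$, viewed at full level $N$, is defined over $\Z[1/N]$. The remaining notation is fixed in \S1.

\begin{theorem}\label{main}
Let $\Gamma\subset GL_2(\Z/N)$ be a subgroup, and let $g_k\in MF_k(\Gamma)\otimes\Q$.
\begin{enumerate}
\item The series $\exp(2\sum_{k\ge4}g_ku^k/k!)$ is the characteristic series of an $E_\infty$-ring map $\mathrm{MString}[1/N]\to tmf(\Gamma)$ if and only if the following hold in the range $k\ge4$.
\begin{enumerate}
\item $g_k=0$ for odd $k$.
\item For each prime $p\nmid N$ and each $\lambda\in\Z_p^\times/\{\pm1\}$, the sequence $\{(1-\lambda^k)(1-\frac1p\psi^p)g_k\}$ satisfies the generalized Kummer congruences.
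\item For each prime $p\nmid N$, $T_pg_k=(1+p^{k-1}\langle p\rangle)g_k$.
\item $g_k\equiv G_k$ for even $k$.
\end{enumerate}
\item If $2\mid N$, the same holds for $\mathrm{MSpin}[1/N]$, with $k\ge2$ in place of $k\ge4$ and $\widetilde G_k$ in place of $G_k$.
\end{enumerate}
When these conditions hold, the homotopy classes of $E_\infty$-ring maps with the given series form a torsor for a group isomorphic to
\[
[\Sigma KO^\wedge_2,\,L_{K(1)}L_{K(2)}tmf(\Gamma)^\wedge_2].
\]
This group has exponent at most $2$. It is zero unless $N$ is odd and $-1\in\Gamma$.
\end{theorem}

\begin{corollary}\label{och}
The Ochanine genus is realized by exactly one homotopy class of $E_\infty$-ring maps $\mathrm{MSpin}[1/2]\to tmf_0(2)$.
\end{corollary}

\begin{remark}
In \cite{Wil}, condition (c) is printed as $T_pg_k=(1+p^{k-1})g_k$. This is the same as ours when $\Gamma$ contains the scalars, as $\Gamma_0(N)$ does. For every $\Gamma$ it implies ours (Proposition \ref{diamond}), so the ``if'' direction holds as printed. The printed ``only if'' direction is false for $\Gamma_1(10)$ (Example \ref{ten}), so the change is forced. The diamond operator already appears in Absmeier's work on complex orientations \cite{Abs}.
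\end{remark}

We keep the framework of \cite{AHR} and \cite{Wil}: orientations are nullhomotopies, and these are studied with Rezk's logarithm, $p$-adic measures and fracture squares. No theorem of either paper is assumed, including the existence of the String orientation of $tmf$. Absmeier follows the same framework. Senger \cite{Sen} has a different and short approach to complex orientations of even ring spectra.

After the background in \S1, the proof is shortened in three places.

In \S2 we treat the $K(1)$-local problem. Traces in the Igusa tower split the target off its $KO$-homology, which replaces the $K(1)$-local Adams--Novikov spectral sequence and its Ext groups. Related splittings occur in \cite{Hop, Lau, Wil}, and Senger uses a retraction in the same way for $MU$-modules. Next, the $K(1)$-local $J$-homomorphism is, for formal reasons, a multiple $m$ of a standard boundary map. We never need to know that $m$ is a unit, so the Adams conjecture drops out. All we need is a congruence for $m$, which comes from the classical $e$-invariant argument \cite{Ad} and leads directly to (d). Compare the Miller invariant in \cite{AHR} and the study of $J$ through the logarithm in \cite{Cla}.

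In \S3 we add height two. The $g_k$ are classical forms, so they already lie in the rational homotopy of $gl_1tmf(\Gamma)$, and Rezk's formula applies to them directly. The gluing map in the chromatic square therefore never has to be identified. This removes the topological Atkin operator.

In \S4 we add the rational information \emph{before} comparing $gl_1$ with its localization. The error term then has homotopy only in degrees at most $2$, and $spin$ is $2$-connected. This removes the degree $3$ obstruction that is studied prime by prime in \cite[\S4]{Wil}.

In \S5 we assemble the proof and give the examples.

\section{Background on Orientations and Modular Forms}

\subsection{Orientations}

Let $\mathfrak g$ be $spin=\Sigma^{-1}bo\langle4\rangle$ or $string=\Sigma^{-1}bo\langle8\rangle$. From now on $k$ runs over the \emph{even} integers that are at least $2$ or at least $4$, respectively. For a spectrum $X$ under $gl_1S$, let $\Nulls(X)$ be the space of nullhomotopies of
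\[
\mathfrak g\xrightarrow{\ J\ }gl_1S\longrightarrow X.
\]
This functor preserves limits, and $\Nulls(X)$ is either empty or a torsor for $\Map(\Sigma\mathfrak g,X)$. For an $E_\infty$-ring $A$, the space $\Nulls(gl_1A)$ is the space of $E_\infty$-ring maps from $\mathrm{MSpin}$, respectively $\mathrm{MString}$, to $A$ \cite{ABGHR}.

Since $gl_1S$ is rationally trivial, $\Nulls(X_\Q)$ has a preferred point. Comparing $z\in\Nulls(X)$ with it gives a difference map $\Sigma\mathfrak g\to X_\Q$. Let $v\in\pi_2K$ be the Bott class, regard $v^k$ as an element of $\pi_{2k}bo\otimes\Q$ by complexification, and write
\[
b_k(z)\in\pi_{2k}X\otimes\Q
\]
for its image under the difference map. This is natural in $X$. The characteristic series of an orientation $z$ is $\exp(2\sum b_k(z)u^k/k!)$. It is even, which accounts for condition (a). If $X$ is rational, then
\begin{equation}\label{rational}
(b_k)\colon\pi_0\Nulls(X)\cong\prod_k\pi_{2k}X,\qquad \pi_1\Nulls(X)\cong\prod_k\pi_{2k+1}X.
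\end{equation}

The same comparison applies to a single bundle $x\in\pi_{2k}\Sigma\mathfrak g$. A nullhomotopy of $S^{2k-1}\to\mathfrak g\to X$ has a difference class in $\pi_{2k}X\otimes\Q$, and changing the nullhomotopy changes this class by an element of $\pi_{2k}X$. For $X=gl_1KO$, the Atiyah--Bott--Shapiro Thom class \cite{ABS} of $x$ is such a nullhomotopy. Its difference class is $\beta_kx$, because its characteristic series is that of $\widehat A$. This fixes our sign convention for difference classes.

\subsection{Level structures}

Let $\mathscr M_\Gamma$ be the compactified moduli stack of elliptic curves with level $\Gamma$ structure. It is smooth and proper over $\Z[1/N]$. It is finite and flat over the level 1 stack, and \'etale over it away from the cusps \cite{DR}. Put $MF_k(\Gamma)=H^0(\mathscr M_\Gamma,\omega^k)$. Write $\phi_D\colon C\to C/D$ for the quotient of a curve by a finite subgroup. For $p\nmid N$, the Hecke and diamond operators are
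\[
(T_pg)(C,\alpha)=\frac1p\sum_{|D|=p}\phi_D^*\,g(C/D,\phi_D\alpha),\qquad(\langle p\rangle g)(C,\alpha)=g(C,p\alpha).
\]

Hill and Lawson \cite{HL} construct a sheaf of $E_\infty$-rings on $\mathscr M_\Gamma$ whose values on affines are the even, weakly periodic, Landweber exact elliptic spectra. Let
\[
R=Tmf(\Gamma)
\]
be its global sections, so that $tmf(\Gamma)=\tau_{\ge0}R$. The maps in Theorem \ref{main} are the points of $\Nulls(gl_1R)$. Each completion $R^\wedge_p$ is $E(2)$-local, being a limit of $E(2)$-local spectra.

We use two theorems of Mathew and Meier \cite[\S7]{MM}. First, global sections give a symmetric monoidal equivalence from quasi-coherent sheaves on the level 1 derived stack to $Tmf$-modules. Second, $TMF[1/M]\to TMF(M)$ is a faithful $GL_2(\Z/M)$-Galois extension.

By the first, $R$ is a compact $Tmf[1/N]$-module, so each $\pi_nR$ is finitely generated over $\Z[1/N]$. Also, the descent spectral sequence computes $\pi_*(P\wedge R)$ for every spectrum $P$. Taking $P=H\Q$ gives
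\begin{equation}\label{piR}
\pi_{2k}R\otimes\Q=MF_k(\Gamma)\otimes\Q,\qquad \pi_{2k+1}R\otimes\Q=H^1(\mathscr M_\Gamma,\omega^{k+1})\otimes\Q=0.
\end{equation}
The vanishing follows from Serre duality and $\omega^2\cong\Omega^1(\mathrm{cusps})$. We regard $g_k$ as an element of $\pi_{2k}gl_1R\otimes\Q$, and use the same name for its images under maps out of $gl_1R$.

\subsection{The ordinary and supersingular loci}

Fix a prime $p\nmid N$. Let $\Lambda=\Z_p^\times/\{\pm1\}$, let $c$ be a topological generator of $\Lambda$, and let $\Lambda_n\subset\Lambda$ be the image of $1+p^n\Z_p$. Write $K^\vee_*P=\pi_*L_{K(1)}(K\wedge P)$.

We recall the Igusa tower; see \cite[Ch.~V]{Katz} and \cite[\S5]{Beh}. Trivializations $\widehat C\cong\widehat{\mathbb G}_m$ form a pro-\'etale $\Z_p^\times$-torsor over the ordinary locus of $(\mathscr M_\Gamma)^\wedge_p$. This torsor is the formal spectrum of a $p$-complete, torsion-free ring $V$, which is finite and flat over its level 1 version $V(1)$. We need the following properties.
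\begin{itemize}
\item The element $-1\in\Z_p^\times$ acts as $-1\in GL_2(\Z/N)$ does. So $\Lambda$ acts on $V(1)$. For $n\ge1$ the extension $V(1)^{\Lambda_n}\subset V(1)^{\Lambda_{n+1}}$ is Galois with group $\Lambda_n/\Lambda_{n+1}$.
\item Division by the canonical subgroup defines a lift of Frobenius $\varphi\colon V\to V$, which commutes with $\Z_p^\times$. In weight $k$ we put $\psi^p=p^k\varphi$.
\item A rational modular form defines an element of $V[1/p]$. This element lies in $V$ exactly when the form is $p$-integral, since the ordinary locus is dense mod $p$.
\item ($q$-expansion principle.) At level $\Gamma_1(N)$, for any $N\ge1$, an element of $V[1/p]$ with integral $q$-expansion lies in $V$.
\end{itemize}

For a $\Z_p$-module $W$, put $\Meas(W)=\Hom_{\Z_p}(C(\Lambda,\Z_p),W)$. The \emph{mass} of a measure $\mu$ is $\int1\,d\mu$, and its \emph{moments} are the integrals $\int x^kd\mu$.

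\begin{definition}
A sequence $\{y_k\}$ in $V[1/p]$ satisfies the \emph{generalized Kummer congruences} if $\sum a_ky_k\in V$ whenever the polynomial $\sum a_kx^k\in\Q_p[x]$ maps $\Z_p^\times$ into $\Z_p$.
\end{definition}

These polynomials are dense in $C(\Lambda,\Z_p)$ by Mahler's theorem, because $x^2$ embeds $\Lambda$ in $\Z_p^\times$. So a measure with values in a $p$-complete torsion-free module is determined by its moments. The congruences say that the $y_k$ are the moments of a $V$-valued measure.

By Landweber exactness, the descent spectral sequence for $K/p^n\wedge R$ starts from the cohomology of the affine scheme $\Spec V/p^n$. Hence
\[
K^\vee_*R=V[v^{\pm1}].
\]
The Adams operations give the action of $\Z_p^\times$, and a form $g$ of weight $k$ has Hurewicz image $gv^k$. The $K(1)$-local power operation $\psi^p$ sends $v$ to $pv$ and acts on $V$ by $\varphi$. At level 1 this is part of the construction \cite[\S7]{Beh}. It follows at level $\Gamma$ because Frobenius lifts extend uniquely along \'etale maps, and functions are determined away from the cusps.

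Now put $R'=L_{K(2)}R$. Let $M=3N$, or $M=4N$ if $p=3$, and let $H\subset GL_2(\Z/M)$ be the preimage of $\Gamma$. The ring
\[
E=L_{K(2)}TMF(M)
\]
is the product of the Lubin--Tate spectra at the supersingular points of level $M$ \cite[\S4]{Beh}. By base change, $R'\to E$ is a faithful $H$-Galois extension. So $E$ is a dualizable $R'$-module, and
\begin{equation}\label{descent}
P\simeq(P\wedge_{R'}E)^{hH}\quad\text{for every $R'$-module }P.
\end{equation}
Away from the cusps, the Igusa tower of level $M$ is an $H$-torsor over that of level $\Gamma$, and both are affine mod $p^n$. The ring $K_0E/p^n$ is an equivariant algebra over this torsor, so it has no higher $H$-cohomology. Applying \eqref{descent} to $K/p^n\wedge R'$ gives
\[
K^\vee_*R'=V'[v^{\pm1}],\qquad V'/p^n=(K_0E/p^n)^H,
\]
where $V'$ is a $p$-complete, torsion-free $V$-algebra. On $V'$ too, $-1\in\Z_p^\times$ acts as the matrix $-1$ does.

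\subsection{The logarithm}

Let $T(n)$ denote the telescope of a $v_n$-self map.

\begin{theorem}[Bousfield \cite{Bou}, Kuhn \cite{Kuh}, Rezk {\cite[1.9--1.12, \S3]{Rez}}]\label{log}
For an $E_\infty$-ring $A$ and $n\ge1$ there are natural equivalences $L_{T(n)}gl_1A\simeq L_{T(n)}A$ and $\ell_n\colon L_{K(n)}gl_1A\simeq L_{K(n)}A$. For $y\in\pi_{2k}gl_1A=\pi_{2k}A$, the following hold modulo torsion.
\begin{enumerate}[(i)]
\item If $A$ is $K(1)$-local and $\pi_0A$ is torsion-free, then $\ell_1y=(1-\frac1p\psi^p)y$.
\item If $A$ is a Lubin--Tate spectrum with formal group $\mathbb G$ of height $2$, then
\[
\ell_2y=y-\frac1p\sum_{|D|=p}\psi_Dy+\frac1p\psi_{\mathbb G[p]}y.
\]
Here $\psi_D$ is Ando's power operation for the subgroup $D\subset\mathbb G$.
\end{enumerate}
\end{theorem}

On $\pi_0$, the operation $\psi_D$ classifies the deformation $\mathbb G/D$. On $\pi_2=\omega$, it is pullback along the quotient map \cite{And, AHS}. At a supersingular point $\phi_D$ reduces to a power of Frobenius, which carries a level structure to its Frobenius twist. So by the Serre--Tate theorem, $(\psi_Dg)(C,\alpha)=\phi_D^*g(C/D,\phi_D\alpha)$ for a modular form $g$. For $D=C[p]$ this is $p^k\langle p\rangle g$. Therefore
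\begin{equation}\label{log2}
\ell_2g_k=(1-T_p+p^{k-1}\langle p\rangle)g_k\quad\text{in }\pi_{2k}E\otimes\Q.
\end{equation}

\section{The $K(1)$-local Case}

Fix $p\nmid N$. In this section and the next, $KO$ is completed at $p$. We will prove the following.

\begin{theorem}\label{K1}
There is a class $z\in\pi_0\Nulls(L_{K(1)}gl_1R)$ with $b_k(z)=g_k$ for all $k$ if and only if \textup{(b)} holds at $p$ and $g_k-\beta_k\in V$ for all $k$. Such a class is unique.
\end{theorem}

We use two standard facts \cite{Hop}. First, there is a cofiber sequence
\begin{equation}\label{sphere}
\Sigma^{-1}KO\xrightarrow{\ \partial\ }L_{K(1)}S\longrightarrow KO\xrightarrow{1-\psi^c}KO.
\end{equation}
Second, $\pi_*L_{K(1)}(KO\wedge KO)=C(\Lambda,\pi_*KO)$, and the right unit sends $v^k$ to $x^kv^k$. Thus $L_{K(1)}(KO\wedge KO)$ is a completed free $KO$-module on generators of degree zero. For every $K(1)$-local $KO$-module $B$ we get
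\begin{equation}\label{meas}
[\Sigma^iKO,B]=\Meas(\pi_iB).
\end{equation}
If $f\colon KO\to B$ corresponds to $\mu$, then $f_*1=\int1\,d\mu$ and $f_*v^k=(\int x^kd\mu)v^k$.

\subsection{Maps out of $KO$}

In this subsection $(A,W)$ is either $(L_{K(1)}R,V)$ or $(L_{K(1)}R',V')$, and $B=L_{K(1)}(KO\wedge A)$.

\begin{lemma}\label{KO}
We have $\pi_0B=W^{\{\pm1\}}$. If $p=2$ and $-1\in\Gamma$, then $\pi_1B=W/2$. Otherwise $\pi_1B=0$.
\end{lemma}

\begin{proof}
Descent along $KO\to K$ gives a spectral sequence
\[
H^*(\{\pm1\},W[v^{\pm1}])\Rightarrow\pi_*B.
\]
For odd $p$ there is no higher cohomology, and we are done.

Suppose $p=2$ and $-1\notin\Gamma$. The points of $\Spec V/2$ over a geometric point of $\Spec V(1)/2$ form the set $U\backslash GL_2(\Z/N)/\Gamma$. Here $U$ is trivial, except at the cusp, where it is the unipotent group of order $N$. If $-1$ fixed such a point, a conjugate of $\Gamma$ would contain $-u$ for some $u\in U$. As $N$ is odd, it would then contain $(-u)^N=-1$. So $-1$ acts freely, $V$ is Galois over its invariants, and again there is no higher cohomology.

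Suppose $p=2$ and $-1\in\Gamma$. Then $-1$ acts trivially on $W$, so the $E_2$-page is that of $KO$ tensored with $W$. On $W$, the differential $d_3$ is given by a derivation $W/2\to W/2$. It kills $j^{-1}$, which comes from $\pi_0L_{K(1)}tmf=\Z[j^{-1}]^\wedge_2$ \cite{Hop, Lau}. Now $V/2$ embeds in its localization $(V/2)[j]$, which is ind-\'etale over $\F_2[j^{\pm1}]$. The ring $K_0E/2$, and hence its subalgebra $V'/2$, is ind-\'etale over the field $\F_2(\!(j)\!)$, which is generated by $j$ and squares. In both cases the derivation must vanish. So the $E_4$-page is that of $KO$ tensored with $W$. It lies in filtrations at most $2$, and the spectral sequence collapses there.
\end{proof}

\begin{proposition}\label{maps}
The map $A\to B$ has a retraction, and the unit of $A$ extends to a map of spectra $s\colon KO\to A$. The group $[\Sigma^iKO,A]$ consists of the $\Lambda$-equivariant elements of $\Meas(\pi_iB)$. In particular, a map $f\colon KO\to A$ is determined by the rational classes $f_*v^k$.
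\end{proposition}

\begin{proof}
Smashing \eqref{sphere} with $A$ gives a fiber sequence
\[
A\longrightarrow B\xrightarrow{1-\psi^c}B.
\]
Under \eqref{meas}, composition with $\psi^c$ conjugates a measure by $c$. So the maps killed by $1-\psi^c$ are the equivariant measures.

We construct an equivariant measure of mass $1$. The index $[\Lambda:\Lambda_1]$ is prime to $p$; let $e_1$ be its inverse. Traces in Galois extensions are surjective, so we can inductively choose $e_{n+1}\in V(1)^{\Lambda_{n+1}}$ with trace $e_n$. Give the coset $\lambda\Lambda_n$ the measure $\lambda\cdot e_n$.

By Lemma \ref{KO} this defines a measure with values in $\pi_0B$. The corresponding map $KO\to B$ lifts to a map $s\colon KO\to A$, and $s_*1$ has image $1$ in $\pi_0B$. Now $s$ and the multiplication of $A$ give a map $B\to A$. The composite $A\to B\to A$ is multiplication by $s_*1$. It is an equivalence after smashing $K(1)$-locally with $KO$, hence an equivalence. So $A\to B$ has a retraction, and $s_*1=1$.

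It follows that $[\Sigma^iKO,A]$ is the kernel of $1-\psi^c$ on $[\Sigma^iKO,B]$. The last claim holds because $W$-valued measures are determined by their moments.
\end{proof}

\subsection{The $J$-homomorphism}

\begin{lemma}\label{J}
There is an $m\in\Z_p$ with the following two properties.
\begin{enumerate}[(i)]
\item Let $A$ be any $E_\infty$-ring. A sequence $y_k\in\pi_{2k}L_{K(1)}gl_1A\otimes\Q$ has the form $b_k(z)$ with $z\in\Nulls(L_{K(1)}gl_1A)$ if and only if some $f\colon KO\to L_{K(1)}A$ satisfies
\[
f_*1=m,\qquad f_*v^k=(1-c^k)\,\ell_1y_k.
\]
\item For all $k$, we have $\dfrac m{1-c^k}\equiv(1-p^{k-1})\beta_k\pmod{\Z_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using $\ell_1$, view $L_{K(1)}J$ as a map $\Sigma^{-1}KO\to L_{K(1)}S$. By \eqref{meas}, $[\Sigma^{-1}KO,KO]=0$ and $[KO,KO]=\Z_p[\![\Lambda]\!]$. So \eqref{sphere} gives
\[
[\Sigma^{-1}KO,L_{K(1)}S]=\Z_p[\![\Lambda]\!]/(1-\psi^c)=\Z_p\cdot\partial.
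\]
Define $m$ by $L_{K(1)}J=m\partial$.

A point $z\in\Nulls(L_{K(1)}gl_1A)$ is now the same as an extension $f$ of $m\colon L_{K(1)}S\to L_{K(1)}A$ over the cofiber $KO$ of $\partial$. The spectrum $L_{K(1)}S$ has no rational homotopy in positive degrees. So the difference class $\ell_1b_k(z)$ is computed by lifting $v^k$ through $1-\psi^c$ and applying $f$, up to a universal sign that we absorb into $\partial$. The lift is $v^k/(1-c^k)$. This proves (i).

For (ii), take $A=KO$ and $f=m\cdot\mathrm{id}$, and let $x$ generate $\pi_{2k}\Sigma\mathfrak g$. We have two nullhomotopies of
\[
S^{2k-1}\xrightarrow{\ x\ }\mathfrak g\longrightarrow L_{K(1)}gl_1KO\xrightarrow{\ \ell_1\ }KO.
\]
The one given by $f$ has difference class $mx/(1-c^k)$. The one given by the Atiyah--Bott--Shapiro Thom class has difference class $\ell_1(\beta_kx)=(1-p^{k-1})\beta_kx$. These differ by an element of $\pi_{2k}KO=\Z_px$.
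\end{proof}

\subsection{$K(1)$-local orientations}

\begin{proof}[Proof of Theorem \ref{K1}]
Two classes with the same $b_k$ differ by a map $KO\to L_{K(1)}R$ that kills every $v^k$ rationally. So Proposition \ref{maps} gives uniqueness.

By Lemma \ref{J}(i), Proposition \ref{maps} and Theorem \ref{log}(i), the class $z$ exists if and only if there is a $V$-valued measure $\mu$ with
\[
\int x^kd\mu=(1-c^k)(1-p^{k-1}\varphi)g_k\quad\text{for all }k,\qquad\int1\,d\mu=m.
\]
Such a measure is automatically equivariant and takes values in $V^{\{\pm1\}}$, because its $k$th moment has weight $k$.

A measure with these moments exists exactly when (b) holds for $\lambda=c$. Summing translates of the measure then gives (b) for $\lambda=c^n$, and continuity gives it for all $\lambda$.

It remains to interpret the mass. Since $c$ generates $\Lambda$, the function $x^k-1$ is divisible by $1-c^k$ in $C(\Lambda,\Z_p)$. Together with Lemma \ref{J}(ii), this gives
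\[
(1-p^{k-1}\varphi)(g_k-\beta_k)=\frac{\int x^kd\mu}{1-c^k}-(1-p^{k-1})\beta_k\equiv\frac{\int1\,d\mu-m}{1-c^k}\pmod V.
\]
The operator $1-p^{k-1}\varphi$ is an automorphism of $V$, and the $p$-adic valuation of $1-c^k$ is unbounded as $k$ varies. So the mass is $m$ if and only if $g_k-\beta_k\in V$ for all $k$.
\end{proof}

\section{Gluing and the Hecke Operator}

Write $X=gl_1R$. For each prime $p$, let $Y_p=L_{K(1)\vee K(2)}X$, which is the pullback
\[
\xymatrix{Y_p\ar[r]\ar[d]&L_{K(2)}X\ar[d]\\ L_{K(1)}X\ar[r]&L_{K(1)}L_{K(2)}X.}
\]
If $p\mid N$ then $Y_p=0$ by Theorem \ref{log}, so let $p\nmid N$. The logarithm $\ell_2$ identifies the right-hand column with $R'\to L_{K(1)}R'$. Let $\mathcal N_p\subset\pi_0\Nulls(Y_p)$ be the set of classes whose image in $\pi_0\Nulls(L_{K(1)}X)$ has $b_k=g_k$ for all $k$.

\begin{theorem}\label{local}
The set $\mathcal N_p$ is nonempty if and only if \textup{(b)} and \textup{(c)} hold at $p$ and $g_k-\beta_k\in V$ for all $k$. In that case it is a torsor for
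\[
Q_p=\operatorname{coker}\bigl([\Sigma KO,L_{K(1)}X]\to[\Sigma KO,L_{K(1)}L_{K(2)}X]\bigr).
\]
\end{theorem}

\begin{proof}
The spectrum $\mathfrak g$ is $K(2)$-acyclic, so $\Nulls(L_{K(2)}X)$ is contractible. Its point $z_2$ comes from $\Nulls(L_{K(2)}gl_1S)$, so $\ell_2b_k(z_2)$ comes from $\pi_{2k}L_{K(2)}S\otimes\Q$. Its image in $\pi_{2k}E\otimes\Q$ is thus fixed by the central $\Z_p^\times$ in the Morava stabilizer group. That subgroup acts with weight $k\ne0$, so the image is zero. By \eqref{descent}, $\pi_{2k}R'\otimes\Q$ embeds in $\pi_{2k}E\otimes\Q$. Hence $b_k(z_2)=0$.

Suppose the class $z$ of Theorem \ref{K1} exists. It lifts to $Y_p$ if and only if $z$ and $z_2$ have the same image in $\pi_0\Nulls(L_{K(1)}L_{K(2)}X)$. By Proposition \ref{maps}, classes there are determined by their $b_k$. So $z$ lifts if and only if every $\ell_2g_k$ vanishes in $\pi_{2k}L_{K(1)}R'\otimes\Q$.

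This is equivalent to vanishing in $\pi_{2k}E\otimes\Q$, by the embedding above and the injectivity of $\pi_*E\to\pi_*L_{K(1)}E=\pi_*E[u_1^{-1}]^\wedge_p$. Modular forms inject into $\pi_{2k}E$, because the modular curve of full level $M$ over $\Z[1/M]$ is an integral scheme. So by \eqref{log2} the condition is (c).

The last claim is the exact sequence of homotopy groups for the fiber sequence
\[
\Nulls(Y_p)\to\Nulls(L_{K(1)}X)\to\Nulls(L_{K(1)}L_{K(2)}X).\qedhere
\]
\end{proof}

\begin{lemma}\label{group}
The group $[\Sigma KO,L_{K(1)}R']$ has exponent at most $2$, and it vanishes unless $p=2$ and $-1\in\Gamma$. It is abstractly isomorphic to its quotient $Q_p$.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{KO} and Proposition \ref{maps}. So let $p=2$ and $-1\in\Gamma$. It suffices to show that both $\F_2$-vector spaces have the cardinality of the continuum.

The continuum is an upper bound. The larger space lies in $\Hom(C(\Lambda,\F_2),V'/2)$, where $C(\Lambda,\F_2)$ is countable and $V'/2$ has countable dimension over $\F_2(\!(j)\!)$.

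For the lower bound, note that evaluation on the unit, $[\Sigma KO,L_{K(1)}R']\to\pi_1L_{K(1)}R'$, is onto: multiply a given class by $s$. So $Q_2$ surjects onto the cokernel of a map $\pi_1L_{K(1)}R\to\pi_1L_{K(1)}R'$. The source lies in $V/2$, which is countable. The target is $(V'/2)^\Lambda$, which contains $\F_2(\!(j)\!)$.
\end{proof}

We do not claim that the quotient map itself is an isomorphism. The group that acts freely in a natural way is $Q_p$.

\begin{lemma}\label{kernel}
The kernel of $\pi_{2k}Y_p\to\pi_{2k}L_{K(1)}X\otimes\Q$ is torsion, and it is zero for almost all $p$.
\end{lemma}

\begin{proof}
The fiber $P$ of $Y_p\to L_{K(1)}X$ is also the fiber of $R'\to L_{K(1)}R'$. So $P\wedge_{R'}E$ is the fiber of $E\to L_{K(1)}E$, which has no even homotopy. By \eqref{descent}, $P[1/|H|]$ has none either. Thus $\pi_{2k}P$ is torsion, and it is zero if $p\nmid|H|$. The group $H$ is the same for all $p\ne3$. Finally, for odd $p$ the group $\pi_{2k}L_{K(1)}X\cong\pi_{2k}L_{K(1)}R$ embeds in $V$ by Proposition \ref{maps}, so it is torsion-free.
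\end{proof}

\section{Parameterizing Integral Orientations}

Let $Y=\prod_pY_p$, and define $d$ by the fiber sequence
\[
d\longrightarrow X\longrightarrow X_\Q\times_{Y_\Q}Y.
\]

\subsection{Units and localization}

The next result is a global form of \cite[Theorem 4.11]{AHR}, and the idea of testing against Eilenberg--Mac Lane spaces comes from there. We include a proof.

\begin{proposition}\label{units}
$\pi_qd=0$ for $q\ge3$.
\end{proposition}

\begin{proof}
The spectrum $d$ is rationally trivial, so it is the sum of its $p$-primary parts $d_p$. Fix $p$. Choose finite spectra $Z_0=S$ and $Z_{i+1}=Z_i/v_i$ for $i=0,1,2$, where $v_0=p$ and $v_i$ is a $v_i$-self map \cite{Rav}. For $i\ge1$, the spectrum $F(Z_i,d_p)$ is the fiber of $F(Z_i,X)\to F(Z_i,Y_p)$.

\emph{Step 1: $F(Z_3,d_p)$ is bounded above.} Since $Z_3$ is $E(2)$-acyclic, $F(Z_3,Y_p)$ and $F(Z_3,R)$ vanish. For large $q$, the spectrum $\Sigma^qZ_3$ is the suspension spectrum of a connected space. The spaces $\Omega^\infty X$ and $\Omega^\infty R$ have equivalent base components, so $[\Sigma^qZ_3,X]=0$ for large $q$.

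\emph{Step 2: $\pi_*F(Z_i,d_p)$ is $v_i$-power torsion for $i\le2$.} This is clear for $i=0$. For $i=1,2$ it says that $X\to Y_p$ is a $T(i)$-equivalence. By the smash product theorem \cite{Rav}, $L_{T(i)}$ and $L_{K(i)}$ agree on $E(2)$-local spectra. So $L_{T(i)}Y_p$ and $L_{T(i)}X\simeq L_{T(i)}R^\wedge_p$ are both $K(i)$-local. The map between them is a $K(i)$-equivalence, hence an equivalence.

\emph{Step 3: $d_p$ is bounded above.} If $F(Z_{i+1},d_p)$ is bounded above, then $v_i$ acts injectively on $\pi_*F(Z_i,d_p)$ in large degrees. By Step 2, $F(Z_i,d_p)$ is then bounded above. Apply this for $i=2,1,0$.

\emph{Step 4: the bound is $2$.} Suppose the top nonzero homotopy group of $d_p$ lies in degree $q\ge3$. The space $K(\Z/p,q)$ is $E(2)$-acyclic \cite{RW, JW}, and it is acyclic away from $p$. So its pointed mapping spaces into $\Omega^\infty$ of $R$, $Y$, $X_\Q$ and $Y_\Q$ are contractible. The same then holds for $X$, and hence for $d$. But $[K(\Z/p,q),\Omega^\infty d_p]=\Hom(\Z/p,\pi_qd_p)$ is nonzero, a contradiction.
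\end{proof}

\subsection{The arithmetic square}

\begin{theorem}\label{global}
The classes $z\in\pi_0\Nulls(X)$ with $b_k(z)=g_k$ for all $k$ are in bijection with $\prod_{p\nmid N}\mathcal N_p$.
\end{theorem}

\begin{proof}
The spectrum $\mathfrak g$ is $2$-connected, so $\Map(\mathfrak g,d)$ is contractible by Proposition \ref{units}. Hence $\Map(\mathfrak g,X)\to\Map(\mathfrak g,X_\Q\times_{Y_\Q}Y)$ is an inclusion of components. It therefore induces equivalences on path spaces, and
\[
\Nulls(X)\simeq\Nulls(X_\Q)\times_{\Nulls(Y_\Q)}\prod_p\Nulls(Y_p).
\]

Profinite completion gives a fiber sequence $d^\wedge\to X^\wedge\to Y$, with $\pi_qd^\wedge=0$ for $q\ge4$. So for $q\ge5$ the group $\pi_qY$ is the profinite completion of the finitely generated $\Z[1/N]$-module $\pi_qR$. By \eqref{piR}, each $\pi_{2k+1}Y$ is finite. By \eqref{rational}, every component of $\Nulls(Y_\Q)$ is then simply connected. So the pullback above remains a pullback on $\pi_0$.

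Using \eqref{rational} again, the classes we are counting are the families $(z_p)\in\prod_p\pi_0\Nulls(Y_p)$ that have $b_k=g_k$ in $\pi_{2k}Y\otimes\Q$. By Lemma \ref{kernel}, the map
\[
\pi_{2k}Y\otimes\Q\longrightarrow\prod_{p\nmid N}\bigl(\pi_{2k}L_{K(1)}X\otimes\Q\bigr)
\]
is injective. So the condition says exactly that each $z_p$ lies in $\mathcal N_p$.
\end{proof}

\section{Building Orientations}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{global} and \ref{local}, an orientation with the given series exists if and only if (a), (b) and (c) hold and $g_k-\beta_k\in V$ for all $k$ and all $p\nmid N$.

The last condition may be tested at full level $N$, since the Igusa ring there is faithfully flat over $V$. By the $q$-expansion principle at levels $1$ and $\Gamma_0(2)=\Gamma_1(2)$, that ring contains $G_k-\beta_k$ for $k\ge4$. When $2\mid N$, it also contains $\widetilde G_k-\beta_k$ for $k\ge2$. So the condition says that $g_k-G_k$, respectively $g_k-\widetilde G_k$, is $p$-integral for all $p\nmid N$. This is (d).

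By the same two theorems, the homotopy classes with the given series form a torsor for $\prod_{p\nmid N}Q_p$. The map $tmf(\Gamma)\to R$ has bounded above cofiber, so it is a $K(2)$-equivalence. Lemma \ref{group} now identifies $\prod_{p\nmid N}Q_p$ with the group in the statement and gives the remaining claims. If $N$ is even, both groups are zero.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{och}]
Take $g_k=\widetilde G_k$. Conditions (a) and (d) are clear, and (c) is the usual Hecke eigenvalue of an Eisenstein series. For odd $p$ we have
\[
(1-\tfrac1p\psi^p)\widetilde G_k=(1-p^{k-1})\beta_k+\sum_{n\ge1}q^n\sum_{d\mid n,\ p\nmid d}(-1)^{n/d}d^{k-1}.
\]
By the $q$-expansion principle, (b) can be checked one coefficient at a time. For $n\ge1$, the coefficients of $q^n$ are the moments of a $\Z_p$-linear combination of point masses. For the constant term, (b) is the classical Kummer congruence \cite[Ch.~II]{Kob}. Uniqueness holds because $N=2$ is even.
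\end{proof}

\begin{example}\label{ten}
Let $\chi$ be the quadratic character mod $5$, which is even. For each even $k\ge2$ there is an Eisenstein series $E_{k,\chi}$ of level $5$ and character $\chi$ whose $n$th coefficient, for $n\ge1$, is $\sum_{d\mid n}\chi(d)d^{k-1}$. It has $T_p$-eigenvalue $1+\chi(p)p^{k-1}$ \cite[Ch.~4, 5]{DS}. Put
\[
h_k=\sqrt5\,\bigl(E_{k,\chi}(q)-E_{k,\chi}(q^2)\bigr)=\sqrt5\sum_{n\ge1}q^n\sum_{d\mid n,\ n/d\text{ odd}}\chi(d)d^{k-1}.
\]
This is a form of level $\Gamma_1(10)$, expanded at $(\mathrm{Tate}(q),\zeta_{10})$. It is defined over $\Q$, because the automorphism $\zeta_{10}\mapsto\zeta_{10}^a$ multiplies its expansion by $\chi(a)$, just as $\langle a\rangle$ does.

The $h_k$ are integral and satisfy (c). They have no constant term, and $1-\frac1p\psi^p$ deletes the terms with $p\mid d$. So they satisfy (b), as in the previous proof. By Theorem \ref{main}, the sequence $g_k=\widetilde G_k+h_k$ comes from an $E_\infty$-ring map $\mathrm{MSpin}[1/10]\to tmf_1(10)$, which restricts to $\mathrm{MString}[1/10]$. But $\chi(3)=-1$, so
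\[
T_3g_k-(1+3^{k-1})g_k=-2\cdot3^{k-1}h_k\ne0.
\]
Thus $\langle p\rangle$ cannot be omitted from (c) in either part of the theorem.
\end{example}

\appendix
\section{The Hecke condition without the diamond operator}

This appendix is needed only for the comparison with the statement printed in \cite{Wil}.

\begin{proposition}\label{diamond}
Let $p\nmid N$. If a form $g$ of weight $k$ and level $\Gamma$ satisfies $T_pg=(1+p^{k-1})g$, then $\langle p\rangle g=g$.
\end{proposition}

\begin{proof}
Work over $\mathbb C$ at full level $N$. The operator $\langle p\rangle$ has finite order and commutes with $T_p$. So we may assume that $g\ne0$ and $\langle p\rangle g=\zeta g$, and we must show that $\zeta=1$.

Suppose $g$ is cuspidal. The adjoint of $T_p$ for the Petersson product is $\langle p\rangle^{-1}T_p$. The eigenvalue $1+p^{k-1}$ is real and nonzero, so $\zeta=1$.

Otherwise, the constant terms of $g$ form a nonzero function $g_0$ on the finite set of level structures of the Tate curve. On such functions $T_p$ acts as $a+p^{k-1}b$, where $a$ and $b$ are the permutations given by $\mathrm{diag}(1,p)$ and $\mathrm{diag}(p,1)$. Equality in the triangle inequality for the Euclidean norm forces $ag_0=bg_0=g_0$. Since $ab=\langle p\rangle$, again $\zeta=1$.
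\end{proof}

\end{document}
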